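# A short proof of the Krein–Rutman theorem for positive semigroups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### 1.1. Framework and the main result

In this note we give a short proof of the main theorem of Fonte Sanchez, Gabriel and Mischler [FGM, Theorem 1.1]. For a positive semigroup with a splitting structure, that theorem establishes

- that a first eigentriplet exists;
- what the boundary spectrum looks like;
- in which sense, and how fast, trajectories approach the first eigenvector.

The simplification comes from one observation. Under irreducibility, the weak compactness assumption used for existence already forces the first eigenvalue to be a simple pole. We prove this by taking minima of almost invariant functions. Each qualitative conclusion then follows quickly, several of them in a stronger form.

Let $E$ be a $\sigma$-compact metric space, locally compact when $C_0(E)$ is involved. We work with one of the dual pairs
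$$(X,Y)=(L^p,L^{p'}),\ 1\le p\le\infty,\qquad (C_0,M^1),\qquad (M^1,C_0).$$
The weighted variants are isometric to these as lattices. "Weak" always means $\sigma(X,Y)$, and spaces are complexified for spectral questions. We write $f>0$ if $f\ge0$ and $f\neq0$. We call $f\in X$ strictly positive if $\langle f,\psi\rangle>0$ for all $\psi>0$ in $Y$, and symmetrically in $Y$.

Let $S$ be a positive semigroup on $X$ with dual $S^*$ on $Y$, one of the two being strongly continuous and the other its adjoint. We denote the generator by $\mathcal L$, its resolvent by $\mathcal R$, its spectral bound by $s(\mathcal L)$ and its spectrum by $\Sigma(\mathcal L)$. The parts of the spectrum and of the point spectrum on the line $\Re z=s(\mathcal L)$ are $\Sigma_+(\mathcal L)$ and $\Sigma_P^+(\mathcal L)$.

We use two textbook facts on positive semigroups [EN, VI.1.9–1.10], which pass to adjoints. First, $s(\mathcal L)\in\Sigma(\mathcal L)$ if it is finite. Second, for $\Re z>s(\mathcal L)$,
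$$\mathcal R(z)=\int_0^\infty e^{-zt}S_t\,dt,\qquad\text{so that}\qquad |\mathcal R(z)f|\le\mathcal R(\Re z)|f|.\tag{1.1}$$
We also use that a weakly convergent sequence in $L^1$ is uniformly integrable (Dunford–Pettis).

**• Existence.**

**(S1)** With $\lambda_1=s(\mathcal L)$, there are $f_1>0$ and $\phi_1>0$ such that $\mathcal Lf_1=\lambda_1f_1$ and $\mathcal L^*\phi_1=\lambda_1\phi_1$.

**• Geometry.**

**(S2)** $f_1$ and $\phi_1$ are strictly positive and are the only positive eigenvectors up to scalars. The eigenvalue $\lambda_1$ is algebraically simple for $\mathcal L$ and $\mathcal L^*$.

**(S3₁)** $\Sigma_P^+(\mathcal L)=\lambda_1+i\alpha\mathbb Z$ for some $\alpha\ge0$.

**(S3₂)** $\Sigma_P^+(\mathcal L)=\{\lambda_1\}$.

**(S3₃)** $\Sigma(\mathcal L)\cap\{\Re z>\lambda_1-\varepsilon\}=\{\lambda_1\}$ for some $\varepsilon>0$.

**• Asymptotic stability.** We normalize $\langle f_1,\phi_1\rangle=1$ and set
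$$T_t=e^{-\lambda_1t}S_t,\qquad G=\mathcal L-\lambda_1,\qquad \Pi f=\langle f,\phi_1\rangle f_1,\qquad [f]=\langle|f|,\phi_1\rangle .$$
We call $\langle f,\phi_1\rangle$ the mass of $f$, and $X^\circ$ is the space of vectors of zero mass. As $T_t$ is positive and preserves mass, $[T_tf]\le[f]$. The stability properties are the following, as $t\to\infty$.

**(E1)** $\frac1t\int_0^tT_s\,ds\to\Pi$ in operator norm.

**(E2)** $[T_tf-\Pi f]\to0$ for every $f\in X$.

**(E3₁)** $\|T_t-\Pi\|\le Ce^{-\varepsilon t}$ for some $C,\varepsilon>0$.

**(E3₂)** On $X^\circ$, trajectories decay at an explicit rate from a stronger norm to a weaker one.

The theorem is stated informally in [FGM] and made precise in its Sections 2 to 6. We take the hypotheses from there and keep their numbering, in which (H1) is automatic for a semigroup.

**(H2)** *Localization.* $s(\mathcal L)\ge\kappa_0$ for some $\kappa_0\in\mathbb R$.

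**(H3)** *Weak compactness.* Let $\lambda_n\searrow s(\mathcal L)$, $\varepsilon_n\in X_+$ and $\|\varepsilon_n\|\to0$. If the vectors $\mathcal R(\lambda_n)\varepsilon_n$ have norm one, then a subsequence of them has a nonzero weak limit.

**(H4)** *Irreducibility.* For all $f>0$ and $\psi>0$, there is $t>0$ with $\langle S_tf,\psi\rangle>0$.

**(H5)** *Reverse Kato condition.* If $\mathcal Lf=\lambda f$ and $\mathcal L|f|=(\Re\lambda)|f|$, then $f$ is a scalar multiple of $|f|$. (Equality in Kato's inequality is automatic for such $f$.)

**(H5′)** *Aperiodicity.* For all $f>0$ and $\psi>0$, we have $\langle S_tf,\psi\rangle>0$ for all large $t$.

**(HK)** *Strong compactness.* For some $\tau>0$, $S_\tau=V_\tau+K_\tau$ with $\|V_\tau\|<e^{\kappa_0\tau}$ and $K_\tau$ compact.

Section 2.1 derives (H2), (H3) and (HK) from the splitting structure.

For the quantitative part, we fix $\tau>0$ and put $U=T_\tau$. We say that a lattice norm $\|\cdot\|$ satisfies the Doblin–Harris condition at level $A$ if there is $g\ge0$ with $[g]\ge r>0$ such that
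$$Uf\ge[f]\,g\qquad\text{whenever } f\ge0 \text{ and } \|f\|\le A[f].\tag{DH}$$

**Theorem 1.1.**

1. *If (H2) holds, and (H3) holds for $\mathcal L$ and $\mathcal L^*$, then (S1) holds.*

2. *If moreover (H4) holds, then (S2), (S3₁) and (E1) hold. In addition, $\lambda_1$ is a simple pole of $\mathcal R$ with residue $\Pi$, and $\Sigma_+(\mathcal L)=\Sigma_P^+(\mathcal L)=\Sigma_P^+(\mathcal L^*)$.*

3. *In the setting of (2), each of (H5) and (H5′) implies (S3₂). When $X$ is a function space, that is $L^p$ or $C_0$, (S3₂) implies (E2).*

4. *In the setting of (2), (HK) implies (E3₁) and (S3₃).*

5. *Let $X$ be any Banach lattice, and assume only that $\mathcal L^*\phi_1=\lambda_1\phi_1$ for some $\lambda_1\in\mathbb R$ and $\phi_1>0$.*

   (a) *Suppose that $\|Uf\|\le\gamma\|f\|+K[f]$ on $X$ with $0\le\gamma<1$, and that (DH) holds at a level $A>K/(1-\gamma)$. Then $f_1$ exists, and (E3₁) and (S3₃) hold. More precisely, for real $f\in X^\circ$,*
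   $$\|U^nf\|\le\Big(A[f]+\frac2\theta\|f\|\Big)(1-\theta)^n,\qquad\theta=\min\Big(r,\,1-\gamma-\frac KA\Big).\tag{1.2}$$

   (b) *Let $X_3\subset X_2\subset X_1\subset X_0=X$ be continuously embedded Banach lattices. For $j=0,2$, suppose that $\|\cdot\|_j$ satisfies (DH) at a level $A>2K$ and that*
   $$\|Uf\|_{j+1}+\|Uf\|_j\le\|f\|_{j+1}+K[f]\quad\text{on }X_{j+1}.$$
   *Suppose also that $\eta\|f\|_1\le\|f\|_0+\xi(\eta)\|f\|_3$ for all $\eta>0$, with $\xi(\eta)/\eta\to0$ as $\eta\to0$. Then (E3₂) holds: there are constructive $C,\zeta>0$ such that, for $f\in X_3\cap X^\circ$ and $n\ge1$,*
   $$\|U^nf\|_1\le C\,\Theta(n)\|f\|_3,\qquad [U^nf]\le\frac Cn\,\Theta(\lfloor n/2\rfloor)\|f\|_3,\tag{1.3}$$
   *where $\Theta(n)=\inf_{\eta>0}\big(e^{-\zeta\eta n}+\xi(\eta)/\eta\big)$.*

### 1.2. Discussion about Theorem 1.1

#### 1.2.1. The original proof

The proof in [FGM] uses signum operators and Kato's inequalities, structural axioms on the lattice, analytic Fredholm theory, relative entropy and almost periodic functions. None of these is needed here. For existence we keep the resolvent argument of [FGM], who credit it to P.-L. Lions and to [BKR], and we claim no novelty for it.

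Three points of comparison should be noted.

- In [FGM, §5.5], (E2) is asserted for the weak topology of $L^1_{\phi_1}$ as soon as the eigentriplet is simple and strictly positive and (S3₂) holds. That is not enough, as the Koopman group of a weakly mixing, non-mixing flow shows. We use (H3), which the main theorem provides, and we obtain norm convergence.
- In (5b), the level $A>2K$ and the norm $[\cdot]$ in the second estimate are those of the proof in [FGM, §6.5].
- The operator norm in (E1), and the discreteness in (S3₁) under weak compactness alone, go beyond [FGM].

#### 1.2.2. Spectral approach

When $s(\mathcal L)$ is known to be a pole, the description of the boundary spectrum is classical. It goes back to Niiro and Sawashima, see [Na, C-III]. Part (4) is classical too [Na, C-IV]. We give direct proofs of both.

For a single operator on $L^p$, uniform integrability is known to produce a pole. Lotz [Lo] and Glück [Gl] prove this with ultrapowers. Miclo [Mi] and Wang [Wa] use higher order Cheeger inequalities in the symmetric case. These are the closest results to our Proposition 3.3, whose proof uses neither tool. Its idea is to intersect asymptotically independent, almost invariant sets, and we borrow this from the study of strongly ergodic group actions [JS].

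The separated sequence in Proposition 4.1 follows an idea of Groh, see [Gl, §3]. Lemma 4.2 is the usual Cauchy–Schwarz argument for Markov operators. The two Tauberian arguments are those of Karamata [Ka] and Ingham [In].

#### 1.2.3. Probabilistic approach

Part (5) descends from the proofs of Harris's theorem in [HM] and [CM]. For (5a) we instead transpose to Banach lattices the coupling used for expanding maps in [Zw] and [KKM, §3]. For (5b) we follow the scheme of [CM], with its two cases merged into one inequality.

### 1.3. Organization of the paper

Section 2 deals with existence. Section 3 contains the main argument and shows that $\lambda_1$ is a simple pole. Section 4 treats the boundary spectrum and the non-constructive convergence results. Section 5, which is independent of the others, gives the constructive rates.

## 2. Existence of the first eigentriplet

We first connect our hypotheses with the splitting structure, and then prove (S1).

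### 2.1. From the splitting to the hypotheses

Suppose that $\mathcal L^*\phi_0\ge\kappa_0\phi_0$ for some $\phi_0>0$. Then (H2) holds, for otherwise $\mathcal R(\kappa_0)\ge0$ and $\phi_0=\mathcal R(\kappa_0)^*(\kappa_0-\mathcal L^*)\phi_0\le0$.

The splitting $\mathcal L=\mathcal A+\mathcal B$ of [FGM] yields
$$\mathcal R(\lambda)=\mathcal V(\lambda)+\mathcal W(\lambda)\mathcal R(\lambda),\qquad S=V+W*S.$$
Here $\mathcal W=(\mathcal R_{\mathcal B}\mathcal A)^N$, the operators $\mathcal V(\lambda)$ are uniformly bounded for $\lambda\ge\kappa_0$, and $\|V(t)\|\le Ce^{\kappa t}$ with $\kappa<\kappa_0$. Since $\mathcal W$ is the Laplace transform of $W$, a bound of order $e^{\kappa t}$ on $W(t)$ gives a uniform bound on $\mathcal W(\lambda)$ between the same spaces. The next lemma gathers the compactness assumptions of [FGM, §2.2] on the regular part.

**Lemma 2.1.** *Condition (H3) holds in each of the following cases, the bounds being uniform in $\lambda\ge\kappa_0$.*

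(a) *$(\mathcal W(\lambda_n)g_n)$ is relatively compact whenever $(g_n)$ is bounded and $\lambda_n\searrow s(\mathcal L)$.*

(b) *$\mathcal W(\lambda)$ is bounded from $\mathcal X_0$ to $\mathcal X_1$, where $\mathcal X_1\subset X\subset\mathcal X_0$ continuously. Either $\mathcal W\ge0$ or $\|g_+\|_{\mathcal X_1}\le C\|g\|_{\mathcal X_1}$. Every positive sequence that is bounded in $\mathcal X_1$ and bounded away from $0$ in $\mathcal X_0$ has a subsequence with a nonzero weak limit.*

(c) *$X=Y'$ with $Y$ separable, and there are $\gamma<1$ and $\varphi\in Y_+$ such that $\|\mathcal W(\lambda)f\|\le\gamma\|f\|+\langle f,\varphi\rangle+|\langle\mathcal W(\lambda)f,\varphi\rangle|$ on $X_+$.*

*Proof.* Let $g_n=\mathcal R(\lambda_n)\varepsilon_n$ be as in (H3), and let $w_n=\mathcal W(\lambda_n)g_n$. Then $g_n-w_n=\mathcal V(\lambda_n)\varepsilon_n\to0$, which settles (a).

In case (b), $(w_n)_+$ is bounded in $\mathcal X_1$ and $g_n-(w_n)_+\to0$. Moreover $1-o(1)\le\|w_n\|\le C\|g_n\|_{\mathcal X_0}$. So the assumption applies to $(w_n)_+$.

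In case (c), $(g_n)$ has a weakly convergent subsequence, and its limit $g$ satisfies $2\langle g,\varphi\rangle\ge1-\gamma$. ∎

For $\mathcal L^*$ one applies the lemma to the dual splitting, whose regular part at order $N+1$ is $\mathcal R_{\mathcal B}^*\mathcal W^*\mathcal A^*$. It is compact and norm continuous in $\lambda$ when $\mathcal W$ is.

Finally, suppose that $W(t)$ is locally uniformly bounded from $X$ to a compactly embedded space $\mathcal X_1$. Then $(W*S)(\tau)$ is compact, so (HK) holds for large $\tau$.

### 2.2. Blow-up of the resolvent

*Proof of Theorem 1.1-(1).* Let $\lambda_n\searrow\lambda_1:=s(\mathcal L)$. Since $\lambda_1\in\Sigma(\mathcal L)$, the norms of the positive operators $\mathcal R(\lambda_n)$ tend to infinity. So there are $\varepsilon_n\ge0$ with $\|\varepsilon_n\|\to0$ such that $g_n=\mathcal R(\lambda_n)\varepsilon_n$ has norm one.

By (H3), a subsequence of $(g_n)$ has a weak limit $f_1>0$. The graph of $\mathcal L$ is weakly closed and $(\lambda_n-\mathcal L)g_n\to0$, so $\mathcal Lf_1=\lambda_1f_1$. The same argument applies to $\mathcal L^*$, which has the same spectrum. ∎

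## 3. Irreducibility and isolation of the first eigenvalue

In this section and the next, we assume the hypotheses of Theorem 1.1-(2). Here we prove (S2) and (E1).

### 3.1. A defect functional

Given $\psi>0$, (H4) provides $t$ with $e^{\lambda_1t}\langle f_1,\psi\rangle=\langle S_tf_1,\psi\rangle>0$. Thus $f_1$ is strictly positive. The same holds for $\phi_1$, so $[\cdot]$ is a norm. Pairing with $\phi_1$ or $f_1$ shows that every positive eigenvector of $\mathcal L$ or $\mathcal L^*$ has eigenvalue $\lambda_1$, and is therefore strictly positive.

Put $R_z=(z-G)^{-1}$ and $Q_\delta=\delta R_\delta$ for $\delta>0$. The operator $Q_\delta$ is positive and preserves mass. We define the *defect* of a real vector $f$ by
$$d(f)=\sup_{\delta>0}\ \delta\,[Q_\delta f-f]\in[0,\infty].$$
It is subadditive and homogeneous, and it vanishes exactly on $\ker G$.

For $f\in D(\mathcal L)$ and $\beta\in\mathbb R$, we have $f=R_{\delta+i\beta}(\delta f-(G-i\beta)f)$. By (1.1), this gives
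$$|f|\le Q_\delta|f|+R_\delta|(G-i\beta)f|.\tag{3.1}$$

**Lemma 3.1.** *For real $f,g$, we have $d(f\wedge g)\le d(f)+d(g)$, and hence $d(f_\pm)\le d(f)$. For $f\in D(\mathcal L)$, we have $d(|f|)\le2[(G-i\beta)f]$, and $d(f)\le[Gf]$ if $f$ is real.*

*Proof.* Since $Q_\delta f-f$ has zero mass, $[Q_\delta f-f]=2[(Q_\delta f-f)_\pm]$. The first inequality therefore follows from
$$Q_\delta(f\wedge g)-f\wedge g\le(Q_\delta f-f)\vee(Q_\delta g-g).$$
The bound on $d(|f|)$ follows from (3.1), and the last one from $Q_\delta f-f=R_\delta Gf$. ∎

Exchanging $(X,S)$ with $(Y,S^*)$ changes neither the hypotheses nor the conclusions of Theorem 1.1-(2). *Until the end of Section 4.1, we may thus assume that $X$ is $L^p$ or $C_0$.*

We then write the elements of $X$ in units of $f_1$, which means that we identify $f$ with $f/f_1$. In this way $f_1=1$, the space $X$ lies in $L^1(\nu)$ for the probability measure $\nu=f_1\phi_1$, and $[\cdot]$ is the norm of $L^1(\nu)$. We have $b\phi_1\in Y$ for every bounded Borel function $b$. Hence weak convergence in $X$ implies weak convergence in $L^1(\nu)$.

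If $f\in\ker G$ is real, then $f_\pm\in\ker G$ by Lemma 3.1. Each of these two disjoint functions is zero or strictly positive, so one of them vanishes. Applying this to $f-\Pi f$, which has zero mass, we get $\ker G=\operatorname{Span}f_1$.

### 3.2. Almost invariant vectors

The next lemma is the only place where (H3) is used again.

**Lemma 3.2.**

(a) *There is $C$ such that $\|f\|\le C\big([f]+\|(G-i\beta)f\|\big)$ for all $f\in D(\mathcal L)$ and $\beta\in\mathbb R$.*

(b) *If $h_n\in X_+$, $[h_n]=1$ and $\|h_n\|\,d(h_n)\to0$, then $h_n\to1$ weakly in $L^1(\nu)$.*

*Proof.* (a) We claim that $\|Q_\delta f\|\le\frac12\|f\|+C[f]$ on $X_+$ for some $\delta$ and $C$. If not, there are $f_n\ge0$ with
$$1=\|Q_{1/n}f_n\|>\tfrac12\|f_n\|+n[f_n].$$
By (H3) with $\varepsilon_n=f_n/n$, a subsequence of $Q_{1/n}f_n$ has a weak limit $g>0$. Its mass is $\lim[f_n]=0$, which is impossible. Inserting the claim into (3.1) gives (a).

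(b) Choose $\delta_n>0$ with $\delta_n\|h_n\|\to0$ and $d(h_n)/\delta_n\to0$, and let $g_n=Q_{\delta_n}h_n$. Since $[h_n]=[g_n]=1$, both $\|h_n\|$ and $\|g_n\|$ are at least $1/\|\phi_1\|$. So $\delta_n\to0$, and (H3) applies with $\varepsilon_n=\delta_nh_n/\|g_n\|$.

Thus every subsequence has a further subsequence along which $g_n/\|g_n\|$ has a nonzero weak limit. As in Section 2.2, this limit lies in $\ker G$, so it equals $cf_1$ with $c>0$. Taking masses gives $1/\|g_n\|\to c$. Hence $g_n\to f_1$ weakly. Finally, $[g_n-h_n]\le d(h_n)/\delta_n\to0$. ∎

We now upgrade weak convergence to strong convergence.

**Proposition 3.3.** *If $(f_n)$ is a bounded real sequence in $X$ with $d(f_n)\to0$, then $[f_n-\Pi f_n]\to0$.*

*Proof.* We may assume that $\Pi f_n=0$. Suppose, for a contradiction, that $[(f_n)_+]=[(f_n)_-]\ge2c>0$ along a subsequence.

*Step 1. Truncation.* By Lemma 3.2(b), the sequences $(f_n)_\pm/[(f_n)_\pm]$ converge weakly in $L^1(\nu)$. So $(f_n)$ is uniformly integrable, and there is $M$ with $[(f_n)_\pm\wedge M]\ge c$ for all $n$. The functions $p_n^\pm=((f_n)_\pm/M)\wedge1$ satisfy
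$$0\le p_n^\pm\le1,\qquad p_n^+p_n^-=0,\qquad d(p_n^\pm)\to0,\qquad[p_n^\pm]\ge2a:=c/M.$$
In particular $a<1$. By Lemma 3.2(b) again, $p_n^\pm/[p_n^\pm]\to1$ weakly in $L^1(\nu)$.

*Step 2. Halving the support.* Let $h\in X$ with $0\le h\le1$ and $h\ne0$, and let $\varepsilon>0$. For $n$ large and for both signs,
$$[h\wedge p_n^\pm]\ge\int h\,p_n^\pm\,d\nu\ge a[h],\qquad d(h\wedge p_n^\pm)\le d(h)+\varepsilon .$$
The sets $\{h\wedge p_n^\pm>0\}$ are disjoint subsets of $\{h>0\}$. So one of them has measure at most $\frac12\nu(h>0)$.

*Step 3. Iteration.* Start from $h=1$ and apply Step 2 $k$ times with $\varepsilon=a^{3k}/k$. We obtain $h_k\in X$ with
$$0\le h_k\le1,\qquad[h_k]\ge a^k,\qquad d(h_k)\le a^{3k},\qquad\nu(h_k>0)\le2^{-k}.$$
For $\hat h_k=h_k/[h_k]$, we get $\|\hat h_k\|\,d(\hat h_k)\le a^k\|f_1\|\to0$. By Lemma 3.2(b), $(\hat h_k)$ converges weakly in $L^1(\nu)$, so it is uniformly integrable. But $\hat h_k$ has mass one and is carried by a set of measure at most $2^{-k}$. This is a contradiction. ∎

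**Corollary 3.4.** *The point $0$ lies in the resolvent set of $G|_{X^\circ}$. Hence $\lambda_1$ is a simple pole of $\mathcal R$ with residue $\Pi$, and (S2) holds.*

*Proof.* Let $f_n\in X^\circ\cap D(\mathcal L)$ be real and bounded, with $Gf_n\to0$. Then $[f_n]\to0$ by Lemma 3.1 and Proposition 3.3, and so $\|f_n\|\to0$ by Lemma 3.2(a). Therefore $\|f\|\le C\|Gf\|$ on $X^\circ\cap D(\mathcal L)$.

For $f\in X^\circ$, this gives $\|R_\delta f\|\le C(\delta\|R_\delta f\|+\|f\|)$. So $R_\delta$ stays bounded on $X^\circ$ as $\delta\to0$, which proves the first assertion. The others follow from the invariant decomposition $X=\operatorname{Span}f_1\oplus X^\circ$. ∎

### 3.3. Convergence of the time averages

*Proof of (E1).* By Corollary 3.4, $Q_\delta\to\Pi$ in norm as $\delta\to0$. Set
$$M_\delta(\chi)=\delta\int_0^\infty e^{-\delta t}\chi(e^{-\delta t})\,T_t\,dt.$$
Since $M_\delta(x^{k-1})=Q_{k\delta}/k$, we have $M_\delta(P)\to\Pi\int_0^1P$ for every polynomial $P$.

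Now take $\chi(x)=x^{-1}\mathbf 1_{[1/e,1]}(x)$. Then $\int_0^1\chi=1$ and $M_\delta(\chi)=\delta\int_0^{1/\delta}T_t\,dt$. Choose polynomials $P_-\le\chi\le P_+$ on $[0,1]$ with $\int_0^1(P_+-P_-)\le\varepsilon$. Positivity gives
$$0\le M_\delta(\chi)-M_\delta(P_-)\le M_\delta(P_+-P_-),$$
so that $\limsup_{\delta\to0}\|M_\delta(\chi)-\Pi\|\le2\varepsilon\|\Pi\|$. ∎

## 4. The boundary spectrum and the long time behaviour

We now prove (S3₁), and then parts (3) and (4) of the theorem.

### 4.1. The group of boundary eigenvalues

**Proposition 4.1.** $\Sigma_+(\mathcal L)=\Sigma_P^+(\mathcal L)$.

*Proof.* Let $i\beta\in\Sigma(G)$. This is a boundary point of the resolvent set, so there are $f_n\in D(\mathcal L)$ with $\|f_n\|=1$ and $(G-i\beta)f_n\to0$. If a subsequence is Cauchy for $[\cdot]$, then by Lemma 3.2(a) it converges in $X$, and its limit is an eigenvector.

Otherwise, after extraction, $[f_n-f_k]\ge2\eta>0$ for all $n\ne k$. By Lemma 3.1 and Proposition 3.3, the functions
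$$\big|\,|f_n|-[f_n]\,\big|\qquad\text{and}\qquad\big|\,|f_n-f_k|-[f_n-f_k]\,\big|$$
tend to $0$ in $L^1(\nu)$ as $n,k\to\infty$. Given $N$, choose $N$ indices so large that the sum of all the corresponding functions has integral less than $\eta$. This sum is then less than $\eta$ at some point $x$.

The $N$ complex numbers $f_n(x)$ lie in the disc of radius $\|\phi_1\|+\eta$, and their mutual distances are at least $\eta$. This is impossible for large $N$. ∎

If $Gf=i\beta f$, then $d(|f|)=0$ by Lemma 3.1, and therefore
$$|f|=[f]\,f_1.\tag{4.1}$$

**Lemma 4.2.** *Let $Gu=i\beta u$ with $|u|=1$. Then $T_t(ug)=e^{i\beta t}u\,T_tg$ for all $g\in X$ with $|g|\le1$.*

*Proof.* Put $\omega=e^{i\beta t}$. For $c\in\mathbb C$, expanding the square gives $T_t|u-c|^2=|\omega u-c|^2$. For $\varepsilon>0$, we have $|(u-c)g|\le\varepsilon+|u-c|^2/\varepsilon$. Hence
$$|T_t(ug)-c\,T_tg|\le\varepsilon+|\omega u-c|^2/\varepsilon .$$
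At almost every $x$, this holds for all rational $c$ and $\varepsilon$ at once. Let $c\to\omega u(x)$ and then $\varepsilon\to0$. ∎

*End of the proof of Theorem 1.1-(2).* By (4.1), we may normalize every boundary eigenvector to have modulus one. These eigenvectors are stable under conjugation, and under products by Lemma 4.2. So $\Sigma_P^+(\mathcal L)-\lambda_1$ is a subgroup of $i\mathbb R$. By Corollary 3.4, $0$ is isolated in it, and (S3₁) follows.

For $u$, $\omega$ and $g$ as above, Lemma 4.2 applied to $\bar u$ gives
$$\langle T_tg,\bar u\phi_1\rangle=\omega\int T_t(\bar ug)\,d\nu=\omega\,\langle g,\bar u\phi_1\rangle .$$
Such $g$ separate the points of $Y$, so $\bar u\phi_1$ is an eigenvector of $G^*$ for $i\beta$. Thus $\Sigma_P^+(\mathcal L)\subset\Sigma_P^+(\mathcal L^*)\subset\Sigma_+(\mathcal L)$, and Proposition 4.1 gives equality. ∎

Part (2) is now proved for all our spaces. In particular $\ker G=\operatorname{Span}f_1$, so (4.1) also holds when $X=M^1$.

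### 4.2. Trivial boundary spectrum and ergodicity

*Proof of Theorem 1.1-(3).*

*Step 1. (H5) implies (S3₂).* By (4.1), a boundary eigenvector $f$ satisfies $\mathcal L|f|=\lambda_1|f|$. By (H5), it is a multiple of $f_1$. Hence $\alpha=0$.

*Step 2. (H5′) implies (S3₂).* Since (H5′) is self-dual, we may again take $X$ to be a function space, written in units of $f_1$. Suppose that $\alpha>0$, and let $Gu=i\alpha u$ with $|u|=1$. The function $v=\Re u$ is nonzero and has zero mass, so $v_+>0$ and $v_->0$.

With $t_0=2\pi/\alpha$, we have $T_{t_0}v=v$, hence $T_{t_0}v_+\ge v_+$. Both sides have the same mass, so they are equal. Therefore $\langle T_{kt_0}v_+,v_-\phi_1\rangle=0$ for all $k\in\mathbb N$, contrary to (H5′).

*Step 3. (S3₂) implies (E2).* If $b\in L^\infty(\nu)$ annihilates $D(\mathcal L)$, then $b\phi_1=0$. So $D(\mathcal L)$ is dense for $[\cdot]$, and it suffices to treat $f\in D(\mathcal L)\cap X^\circ$. The function $F(t)=T_tf$ is then bounded and Lipschitz with values in $L^1(\nu)$.

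By part (2) and (S3₂), $G|_{X^\circ}$ has no spectrum in $\{\Re z\ge0\}$. So the Laplace transform $R_zf$ of $F$ extends continuously to this half-plane. Let $k$ be a Fejér kernel, so that $k\in L^1(\mathbb R)$ and $\hat k$ has compact support. By Fubini's theorem,
$$\int_0^\infty k(t-s)e^{-\delta s}F(s)\,ds=\frac1{2\pi}\int_{\mathbb R}e^{iyt}\,\hat k(y)\,R_{\delta+iy}f\,dy .$$
Let $\delta\to0$ and apply the Riemann–Lebesgue lemma. We get $\int_0^\infty k(t-s)F(s)\,ds\to0$ as $t\to\infty$. As $k$ concentrates at the origin, this integral tends to $F(t)$ uniformly in $t\ge1$. Hence $[F(t)]\to0$. ∎

### 4.3. Exponential stability by compactness

*Proof of Theorem 1.1-(4).* By (HK), $T_\tau=V_0+K_0$ with $\|V_0\|<1$ and $K_0$ compact. Suppose that $(f_n)$ is bounded and $(\omega_n-T_\tau)f_n\to0$, where $\omega_n\to\omega$ and $|\omega|\ge1$. Then
$$f_n=(\omega-V_0)^{-1}K_0f_n+o(1),\quad\text{so }(f_n)\text{ has a convergent subsequence.}\tag{4.2}$$

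*Step 1. We show that $\alpha=0$.* Otherwise, by (4.1), there are $g_k$ with $Gg_k=ik\alpha g_k$ and $|g_k|=f_1$ for all $k\in\mathbb N$. The average of $e^{-ik\alpha t}T_t$ over $0\le t\le2\pi/\alpha$ maps $g_k-g_l$ to $g_k$ when $l\ne k$. It does not increase $[\cdot]$, so $[g_k-g_l]\ge1$. This contradicts (4.2).

*Step 2. We show that $T_\tau|_{X^\circ}$ has spectral radius less than one.* Otherwise it has an approximate eigenvalue $\omega$ with $|\omega|\ge1$. By (4.2), the space $X^\circ\cap\ker(\omega-T_\tau)$ is nonzero and finite dimensional. It is invariant under the semigroup, so it contains an eigenvector of $G$ whose eigenvalue $z$ satisfies $e^{z\tau}=\omega$.

Then $\Re z\ge0$, so $z=0$ by Step 1. But $\ker G\cap X^\circ=\{0\}$, a contradiction.

The spectral radius formula now gives (E3₁), and (S3₃) follows by Laplace transform on $X^\circ$. ∎

## 5. Constructive rates

In this section we use only the dual eigenpair, so $[\cdot]$ may be a mere seminorm. By taking real and imaginary parts, it suffices to consider real vectors.

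### 5.1. The geometric case

*Proof of Theorem 1.1-(5a).* Conservation of mass forces $K>0$, so $0<\theta<1$. Let
$$\mathcal C=\{f\in X_+:\ [f]=1,\ \|f\|\le A\}.$$
This closed set is nonempty, because $\limsup\|U^nf\|\le K/(1-\gamma)<A$ whenever $f\ge0$ and $[f]=1$.

For $f\in\mathcal C$, we have $\|Uf\|\le\gamma A+K\le(1-\theta)A$ and $Uf\ge\theta\hat g$, where $\hat g=g/[g]$. So $(Uf-\theta\hat g)/(1-\theta)$ is positive, has mass one and has norm at most $A$. In other words,
$$U\mathcal C\subset\theta\hat g+(1-\theta)\mathcal C.$$
Hence $U(\mathcal C-\mathcal C)\subset(1-\theta)(\mathcal C-\mathcal C)$, and $U^n\mathcal C$ has diameter at most $2A(1-\theta)^n$.

Fix $h\in U\mathcal C$. Given $f\in X^\circ\setminus\{0\}$, put $c=\|f\|/(\theta A)$. The positive vectors $f_\pm+ch$ have the same mass $\mu=c+[f]/2$, and their norms are at most
$$\|f\|+c(1-\theta)A=cA\le\mu A.$$
Thus $f\in\mu(\mathcal C-\mathcal C)$, which gives (1.2).

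The sets $U^n\mathcal C$ are nested, so $U^nh$ converges to a fixed point $f_1\in\mathcal C$ of $U$. The vector $T_tf_1-f_1$ lies in $X^\circ$ and is fixed by $U$, so it vanishes by (1.2). Hence $\mathcal Lf_1=\lambda_1f_1$.

Writing $t=n\tau+s$ with $0\le s<\tau$, we obtain (E3₁) with $\varepsilon=-\tau^{-1}\log(1-\theta)$. Then (S3₃) follows by Laplace transform. ∎

**Remark 5.1.** (1) The Lyapunov inequality in (5a) comes from the splitting when $\|W(t)f\|\le Ce^{\kappa t}[f]$ with $\kappa<\lambda_1$. Indeed, $S=V+W*S$ then gives
$$\|T_tf\|\le Ce^{-(\lambda_1-\kappa)t}\|f\|+\frac{C}{\lambda_1-\kappa}[f].$$

(2) Doblin's case [FGM, §6.2] assumes that $S_\tau f\ge\langle f,\psi_0\rangle g_0$ on $X_+$, that $\phi_1\le R_0\psi_0$ and that $[g_0]\ge r_0>0$. The proof of (1.2) does not use completeness. So it applies to the norm $[\cdot]$, with $\gamma=0$, $K=1$, $A=2$ and $g=e^{-\lambda_1\tau}g_0/R_0$. This norm is equivalent to $\langle|\cdot|,\psi_0\rangle$, since $\phi_1=U^*\phi_1\ge e^{-\lambda_1\tau}r_0\psi_0$.

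### 5.2. The subgeometric case

*Proof of Theorem 1.1-(5b).*

*Step 1. Two decreasing norms.* Let $j\in\{0,2\}$ and $f\in X_{j+1}\cap X^\circ$, so that $[f_\pm]=[f]/2$. We claim that
$$[Uf]\le(1-r)[f]+\frac{2r}A\|f\|_j .$$
If $\|f\|_j\le A[f]/2$, then (DH) gives $Uf_\pm\ge[f]g/2$. Hence $|Uf|\le U|f|-[f]g$ and $[Uf]\le(1-r)[f]$. Otherwise the claim follows from $[Uf]\le[f]$.

Set $N_j(f)=\frac Kr[f]+\|f\|_j+\|f\|_{j+1}$. Adding $K/r$ times the claim to the Lyapunov inequality, we obtain
$$N_j(Uf)\le N_j(f)-\beta\|f\|_j,\qquad\beta=1-\frac{2K}A>0.\tag{5.1}$$
Moreover $\|f\|_{j+1}\le N_j(f)\le c\|f\|_{j+1}$, where $c$ depends only on $K/r$, $\|\phi_1\|$ and the embedding constants.

*Step 2. Interpolation.* Let $f\in X_3\cap X^\circ$ with $\|f\|_3=1$, and put $u_n=N_0(U^nf)$. By (5.1), the sequence $(u_n)$ is nonincreasing and $\|U^nf\|_3\le c$. With $\zeta=\beta/c$, the interpolation inequality gives, for every $\eta>0$,
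$$u_{n+1}\le u_n-\beta\|U^nf\|_0\le(1-\zeta\eta)u_n+\beta c\,\xi(\eta).$$
So $v_n=u_n-c^2\xi(\eta)/\eta$ is nonincreasing and satisfies $v_{n+1}\le(1-\zeta\eta)v_n$. It follows that $(v_{n+1})_+\le e^{-\zeta\eta}(v_n)_+$, and thus
$$u_n\le e^{-\zeta\eta n}u_0+c^2\xi(\eta)/\eta .$$
Optimizing in $\eta$ gives the first estimate in (1.3).

For the second, note that $[U^nf]\le[U^kf]\le\|\phi_1\|\,\|U^kf\|_0$ for $k\le n$. Summing (5.1) over $\lfloor n/2\rfloor\le k<n$, we get
$$\beta\,\frac n2\,[U^nf]\le\|\phi_1\|\,u_{\lfloor n/2\rfloor},$$
which is the second estimate in (1.3). It extends to continuous time, because $t\mapsto[T_tf]$ is nonincreasing. ∎

This completes the proof of Theorem 1.1.
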